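\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\bP}{\mathbf P}
\newcommand{\fB}{\mathfrak B}\newcommand{\fH}{\mathfrak H}\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}\newcommand{\fU}{\mathfrak U}\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}\newcommand{\fZ}{\mathfrak Z}\newcommand{\ff}{\mathfrak f}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
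\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\Mgn}{\overline{\mathcal M}_{g,n}}
\newcommand{\kc}{k^\circ}
\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Gromov compactness in all dimensions]{Gromov compactness in all dimensions in non-archimedean analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a compact complex space, the analytic cycles of bounded volume form a compact set, whatever their dimension and whether or not the metric is Kähler.
The non-archimedean Gromov compactness theorem of Yu treats curves in Kähler spaces with SNC formal models.
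In this paper, we extend it to reduced subspaces of any dimension in any compact separated analytic space over a complete discrete valuation field.
First, we introduce Hermitian structures, which always exist, and study how the volume varies in families.
Second, we show that the reductions of reduced subspaces are bounded as schemes as soon as they are bounded as cycles.
Then we prove properness results for the moduli of subspaces and of stable maps, for plurinegative Hermitian structures and for the analog of Fujiki's class $\cC$.
Finally, we determine the dimensions in which properness needs no such hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's compactness theorem \cite{Gromov} has two independent halves.
The first says that curves of bounded genus and area form a compact set, and it holds for any Hermitian metric.
The second says that the area is constant in families, and only here is the symplectic form used.
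In complex analytic geometry, both halves are known in every dimension.

\begin{thm}[Complex analytic compactness \cite{Bishop,Lieberman,Fujiki}]
Let $X$ be a compact complex space with a Hermitian metric.
The effective $d$-cycles of volume at most $A$ form a compact subset of the cycle space.
If $X$ is Kähler, the connected components of the cycle space are compact.
If $X$ is the image of a compact Kähler space, the irreducible components of its Douady space are compact.
\end{thm}

In non-archimedean analytic geometry, the case of curves in a Kähler space was settled by Tony Yue Yu.
His theorem is the compactness input for the enumerative invariants of \cite{PY1,PY2}.

\begin{thm}[{\cite[Theorem 1.3]{Yu}}]\label{thm:Yu}
Let $X$ be an analytic space over a complete discrete valuation field, with a Kähler structure on an SNC formal model.
The stack of $n$-pointed genus $g$ stable maps into $X$ of degree at most $A$ is compact.
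It is proper if $X$ is proper and the residue characteristic is zero.
\end{thm}

In this paper, we prove both halves in every dimension, without SNC models.
The first half needs no Kähler structure at all.

Fix a complete discrete valuation field $k$ of any characteristic and residue characteristic, non-negative integers $d,g,n$, and a positive rational number $A$.
Let $\Hilb(X)$ be the moduli space of proper closed subspaces of a $k$-analytic space $X$.
Let $\cH_d(X)\subset\Hilb(X)$ be the closure of the locus of geometrically reduced subspaces of pure dimension $d$.
Given a Hermitian structure on $X$ (Definition \ref{def:hermitian}), we write $\cH_d(X,A)$ and $\Mgn(X,A)$ for the moduli of subspaces and of stable maps of volume at most $A$.

\begin{thm}[Gromov compactness in all dimensions (Theorems \ref{thm:compact} and \ref{thm:proper})]\label{thm:main}
Let $X$ be a compact separated $k$-analytic space.
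Then $X$ admits Hermitian structures, and the following holds for each such structure $h$.
\begin{enumerate}
\item The space $\cH_d(X,A)$ and the stack $\Mgn(X,A)$ are compact.
\item If $X$ is proper, a closed subspace of $\cH_d(X)$, or a closed substack of $\Mgn(X)$, is proper if and only if the volume is bounded on it.
\item If $X$ is proper and $dd^ch^d\le0$, then $\cH_d(X,A)$ is proper. If $X$ is proper and $dd^ch\le0$, then $\Mgn(X,A)$ is proper.
\end{enumerate}
\end{thm}

This contains Theorem \ref{thm:Yu} (see Remark \ref{rem:Yu}).
The volume is the only quantity bounded in the definition of $\cH_d(X,A)$: no genus or Hilbert polynomial is fixed.
Part (3) applies for all $d$ to Kähler spaces, and also to Hopf manifolds of every dimension (Proposition \ref{prop:Hopf}).

We say that $X$ is \emph{of class $\cC$} if it is proper and is the image of a proper Kähler space.
For such spaces we can treat non-reduced subspaces as well.

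\begin{thm}[Non-archimedean Fujiki theorem (Theorem \ref{thm:Fujiki})]
If $X$ is proper and Kähler, the connected components of $\Hilb(X)$ are proper.
If $X$ is of class $\cC$, the irreducible components of $\Hilb(X)$ and of $\Mgn(X)$ are proper.
\end{thm}

The next theorem tells exactly when some hypothesis is needed for properness.

\begin{thm}[The unconditional range (Theorem \ref{thm:Gauduchon} and Proposition \ref{prop:counter})]\label{thm:range}
Let $0\le d\le r$.
If $d\in\{0,r-1,r\}$, the connected components of $\cH_d(X)$ are proper for every normal proper space $X$ of pure dimension $r$.
For every other $d$, there is a smooth proper space $X$ of dimension $r$ such that $\cH_d(X)$ has a non-compact irreducible component.
\end{thm}

The main difficulty lies in Theorem \ref{thm:main}(1) for subspaces.
The reduction of a stable map is again a nodal curve, so its degree controls it.
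The reduction of a subspace can have nilpotents and embedded components, and the volume sees only the underlying cycle.
Moreover, $X$ need not be algebraic, even when it has a projective reduction, so Chow's boundedness theorem does not apply to the generic fiber.
We compare the closure of the subspace with a finite modification whose special fiber is reduced.
The two special fibers carry opposite filtrations with the same graded pieces, and a noetherian argument bounds both the pieces and their number.

\medskip
\paragraph{\textbf{Outline of the paper}}

Section \ref{sec:settings} collects facts about formal models.
In Section \ref{sec:hermitian}, we define Hermitian structures and volumes.
In Section \ref{sec:variation}, we show that the volume in a family is given by a vertical divisor on the base, and we compute its curvature.
The analog of Gauduchon's theorem is proved in Section \ref{sec:Gauduchon}.
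Sections \ref{sec:Hilb} and \ref{sec:maps} are devoted to the moduli of subspaces and of stable maps.
The boundedness argument described above occupies Section \ref{sec:bounded}.
The compactness and properness theorems are deduced in Section \ref{sec:main}, and Section \ref{sec:examples} contains the examples.

\medskip
\paragraph{\textbf{Related works}}

We rely on the construction of the stack of analytic stable maps in \cite{Yu}, and Section \ref{sec:maps} adapts two arguments of that paper.
As in \cite{Yu}, the valuation of $k$ is discrete throughout.
The representability of the Hilbert functor in rigid geometry is known: see \cite{Conrad2} for projective spaces, and \cite{AP}, which builds on work of Conrad and Gabber.
We include a construction because we need its formal models.

The description of forms and of $dd^c$ by vertical cycles goes back to Bloch, Gillet and Soulé \cite{BGS}.
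In complex geometry, plurinegative forms were studied by Ivashkovich \cite{Ivashkovich}.
The use of a minimum principle for the volume, and its combination with Gauduchon's theorem \cite{Gauduchon}, can be found in \cite{Barlet}.

Li \cite[\S4]{Li} defined Hilbert polynomials on spaces with projective reduction, in order to study Picard varieties.
The opposite filtrations attached to two models of a sheaf appear there, in the tradition of Langton \cite{Langton}.
Our counterexample is modeled on the twistor space of a Hopf surface (compare \cite{Campana}).

\section{Basic settings of formal models}\label{sec:settings}

In this section, we fix the notation, state the results that we quote, and prove a formal Chow lemma.

We write $\kc$ for the valuation ring, $\tilde k$ for the residue field and $\varpi$ for a uniformizer, with $\val(\varpi)=1$.
Analytic spaces are strictly $k$-analytic in the sense of \cite{Berkovich}.
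The letter $K$ always denotes a finite extension of $k$.
A point is \emph{rigid} if its residue field is such an extension; rigid points are dense.
Formal schemes are locally of finite type over $\kc$, and formal models are flat.
Their affine rings are excellent \cite{Valabrega}.
For a formal scheme $\fZ$ over $K^\circ$, we write $\fZ_\eta$ for the generic fiber and $\fZ_s=\fZ\otimes_{K^\circ}\tilde K$ for the special fiber.
Irreducible components carry their reduced structures.

We use the following results.
\begin{enumerate}
\item[(F1)] A compact separated space has a formal model. A morphism of such spaces extends to given models after an admissible blowup of the source. If the morphism is flat, its model becomes flat after an admissible blowup of the target and passage to the strict transform \cite{BL}.
\item[(F2)] A morphism of quasi-compact models is separated, or proper, if and only if its generic fiber is. If the irreducible components of $\fY_s$ are proper, then $\fY_\eta$ has no boundary (\cite{BL}, \cite[\S4]{Temkin}).
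\item[(F3)] Let $\fZ$ be a quasi-compact model over $K^\circ$ of a geometrically reduced equidimensional space. After a finite extension of $K$, there is a finite morphism of models $\fZ'\to\fZ$, an isomorphism on generic fibers, with $\fZ'_s$ geometrically reduced \cite[Theorem 2.1]{BLR}.
\item[(F4)] Over an algebraically closed field, the integral closed subschemes of $\bP^N$ of bounded degree have finitely many Hilbert polynomials \cite[Lemme 2.5]{FGA}.
\item[(F5)] A coherent sheaf on a space proper over a reduced analytic base is flat over a dense Zariski open subset of the base. In a proper flat family, the geometrically reduced fibers of pure dimension $d$ lie exactly over a Zariski open subset of the base \cite[Chapter 10]{Ducros}.
\end{enumerate}
We refer to \cite{Conrad1} for normalizations and irreducible components of analytic spaces.
In particular, a non-empty Zariski open subset of an irreducible space is dense and connected.

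The fact that $\fY'$ below is a formal scheme is a special case of the equivalence theorem stated in the introduction of \cite{FK}.

\begin{lem}\label{lem:Chow}
Let $\fY$ be a separated formal algebraic space locally of finite type over $\kc$, such that the irreducible components of $\fY_s$ are quasi-compact.
There is an admissible blowup $\fY'\to\fY$ such that $\fY'$ is a flat formal scheme and the irreducible components of $\fY'_s$ are quasi-projective.
\end{lem}
\begin{proof}
Every integral closed subspace $V\subset\fY_s$ is of finite type.
By Chow's lemma \cite[\S5.7]{RG}, it has a non-zero ideal $J$ whose blowup is quasi-projective.
Noetherian induction on each irreducible component gives a locally finite family of such pairs $(V_a,J_a)$, with the sets $V_a\setminus V(J_a)$ covering $\fY_s$.
Let $\cJ_a\subset\cO_\fY$ be the inverse image of $J_a$, and let $\fY'$ be the blowup of $\varpi\prod_a\cJ_a$.

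Let $W$ be an irreducible component of $\fY'_s$.
Its generic point maps into some $V_a\setminus V(J_a)$.
The ideal $J_a\cO_W$ is locally principal and non-zero, hence invertible.
So the projective morphism $W\to V_a$ factors through the blowup of $J_a$, and $W$ is quasi-projective.

By \cite[Corollary 48]{Kollar}, a separated algebraic space of finite type over a field is a scheme if it has a finite surjective cover in which every finite set lies in an affine open subset.
Hence every finite union of components of $\fY'_s$ is a scheme.
Therefore the reduced space underlying $\fY'_s$ is a scheme, and so are its thickenings $\fY'\otimes\kc/\varpi^m$ by \cite[III.3.6]{Knutson}.
\end{proof}

\section{Hermitian structures and Kähler structures}\label{sec:hermitian}

A Hermitian metric on a complex space is obtained by gluing local Kähler forms with a partition of unity.
In this section, vertical divisors play the role of the partition of unity, and ample line bundles on their supports play the role of the local forms.
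From now on, $X$ is a compact separated $k$-analytic space.

\begin{defin}\label{def:hermitian}
A \emph{Hermitian structure} $h$ on $X$ consists of a formal model $\fX$, an admissible blowup $\rho\colon\fX'\to\fX$, and a finite family $(a_i,V_i,L_i,D_i)_{i\in I}$, where
\begin{enumerate}
\item $a_i$ is a positive rational number;
\item $V_i\subset\fX_s$ is a closed subscheme, and $L_i$ is an ample line bundle on $V_i$;
\item $D_i$ is an effective Cartier divisor on $\fX'$ which is a subscheme of $\rho^{-1}(V_i)$.
\end{enumerate}
We require that the supports of the $D_i$ cover $\fX'_s$.
Pullbacks of $L_i$ are again denoted by $L_i$.
\end{defin}

By Lemma \ref{lem:Chow}, the next lemma shows that Hermitian structures always exist.

\begin{lem}\label{lem:partition}
Let $\fX$ be a formal model of $X$ with an ample line bundle on each irreducible component of $\fX_s$.
There is a Hermitian structure whose pairs $(V_i,L_i)$ are these polarized components, listed with repetitions, such that all $a_i=1$ and $\sum_iD_i=\fX'_s$.
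\end{lem}
\begin{proof}
List the components with repetitions as $V_1,\dots,V_m$, so that their ideals in $\cO_\fX$ satisfy $I_1\cdots I_m\subset(\varpi)$.
Put $J_0=\cO_\fX$ and $J_i=(\varpi)+I_1\cdots I_i$.
Then $I_iJ_{i-1}\subset J_i\subset J_{i-1}$ and $J_m=(\varpi)$.
Let $\fX'$ be the blowup of $\prod J_i$, and let $D_i$ be defined by the invertible ideal $J_iJ_{i-1}^{-1}$ on $\fX'$.
This ideal contains $I_i\cO_{\fX'}$.
\end{proof}

Fix a Hermitian structure $h$.
Let $Z$ be a proper $K$-analytic space of dimension at most $d$, and let $f\colon Z\to X$ be a morphism.
Choose a model $\fZ$ over $K^\circ$ such that $f$ extends to $\ff\colon\fZ\to\fX'$.
The Cartier divisor $\ff^{-1}D_i$ is a proper $\tilde k$-scheme of dimension at most $d$.

\begin{defin}
The $d$-dimensional \emph{volume} of $Z$ is
\[\vol(Z)=\frac1{[K:k]}\sum_ia_i\,(L_i^d\cdot\ff^{-1}D_i),\]
the intersection numbers being taken over $\tilde k$.
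\end{defin}

The volume is unchanged by a finite extension of $K$, since the extension induces a finite flat morphism of the same degree on models.
It is also unchanged by an admissible blowup $\sigma\colon\fZ_1\to\fZ$.
Indeed, let $R$ be the one-dimensional local ring of $\fZ$ at the generic point of a $d$-dimensional component of $\fZ_s$.
Over this point, $\sigma$ is given by a finite extension $R\subset R_1$ with $R_1/R$ of finite length.
So $R/u$ and $R_1/u$ have the same length over $R$ for every $u$ dividing a power of $\varpi$.
This means that $\sigma_*[\sigma^{-1}G]=[G]$ as $d$-cycles, for every effective Cartier divisor $G$ supported on $\fZ_s$.
We conclude by the projection formula.

Let $G$ be an integral proper scheme of dimension $d$ over an extension of $\tilde k$, with a morphism to $\fX_s$.
We put
\[\deg G=\min\{(L_i^d\cdot G)\mid G\text{ maps into }V_i\},\]
with intersection numbers over the base field of $G$.
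We extend $\deg$ linearly to $d$-cycles, and thus to proper schemes of dimension at most $d$.
It is invariant under extension of the base field.
The number $\deg\fZ_s$ is defined for every model $\fZ\to\fX$ of $f$, and the preceding paragraph shows that it does not depend on the model.

\begin{lem}\label{lem:degree}
There is a constant $c>0$, depending only on $h$, such that $\vol(Z)\ge c\deg\fZ_s$.
\end{lem}
\begin{proof}
Choose $N$ with $N\sum_iD_i\ge\fX'_s$, and take a model $\fZ$ mapping to $\fX'$.
Let $G$ be a $d$-dimensional component of $\fZ_s$ of multiplicity $m$, and let $\mu_i$ be its multiplicity in $\ff^{-1}D_i$.
Then $N\sum_i\mu_i\ge em$, where $e$ is the ramification index of $K/k$.
If $\mu_i>0$, then $G$ maps into $V_i$, so the number $(L_i^d\cdot G)$ computed over $\tilde k$ is at least $[\tilde K:\tilde k]\deg G$.
As $[K:k]=e[\tilde K:\tilde k]$, we can take $c=\min_ia_i/N$.
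\end{proof}

\begin{defin}
For an integral closed subscheme $W\subset\fX'_s$, proper of dimension $d+1$, put
\[\langle dd^ch^d,W\rangle=\sum_ia_i\,(L_i^d\cdot D_i\cdot W).\]
Here $D_i\cdot W$ is the intersection class in the Chow group of $D_i\cap W$ (see \cite[\S2.3]{Fulton}).
We say that $h$ is \emph{$d$-plurinegative}, and write $dd^ch^d\le0$, if all these numbers are non-positive.
We say that $h$ is \emph{$d$-pluriclosed} if they all vanish.
\end{defin}

\begin{defin}
The space $X$ is \emph{Kähler} if it has a formal model with an ample line bundle on each irreducible component of the special fiber, such that any two of these bundles have the same degree on every proper curve on which both are defined.
A proper space $X$ is \emph{of class $\cC$} if there is a surjective morphism $Y\to X$ with $Y$ proper and Kähler.
\end{defin}

For example, a space with a projective reduction is Kähler.

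\begin{lem}\label{lem:Kahler}
\begin{enumerate}
\item If $X$ is Kähler, the Hermitian structure given by Lemma \ref{lem:partition} is $d$-pluriclosed for every $d$, and satisfies $\vol(Z)=\deg\fZ_s$.
\item A product of Kähler spaces is Kähler, and so is a space finite over a Kähler space. Hence the class $\cC$ is stable under products and closed subspaces.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $W$ maps into $V_j$.
Intersection numbers depend only on numerical classes, so we may replace each $L_i$ by $L_j$.
Then $\langle dd^ch^d,W\rangle=(L_j^d\cdot\fX'_s\cdot W)=0$, because $\fX'_s$ is principal.
The formula for the volume follows in the same way from $\sum D_i=\fX'_s$.

(2) For products, take the product model and the exterior tensor products.
If $Y\to X$ is finite, the Stein factorization of any model $\fY\to\fX$ gives a model of $Y$ which is finite over $\fX$.
We pull back the ample line bundles to its components.
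\end{proof}

\begin{rem}\label{rem:Yu}
The curvature of a Kähler structure in the sense of \cite[Definition 3.4]{Yu} consists of a class $\sum_jc_{ij}H_{ij}$ on the $i$-th component of the special fiber, with $H_{ij}$ ample and $c_{ij}>0$.
In particular the components are separated, so $X$ is separated.
These classes agree on curves by \cite[Lemma 3.6]{Yu}.
This is a system of linear equations in the $c_{ij}$ with integer coefficients, so $(c_{ij})$ is a positive combination of positive integer solutions.
Thus $X$ is Kähler in our sense.
By \cite[Propositions 4.3 and 5.7]{Yu}, the degree of a stable map in Theorem \ref{thm:Yu} is a positive combination of volumes as in Lemma \ref{lem:Kahler}(1).
These volumes are integers, so they are locally constant by Corollary \ref{cor:continuous} below.
Hence the stack of Theorem \ref{thm:Yu} is open and closed in one of our stacks $\Mgn(X,A')$.
\end{rem}

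\section{Variation of volume}\label{sec:variation}

In this section, we express the volume in a family by a divisor on the base, and we prove a minimum principle for such divisors.

A Cartier divisor $E$ on a flat formal scheme $\fT$ is \emph{vertical} if its local equations $u$ are units of $\cO_\fT[1/\varpi]$.
Then $\varphi_E=\val(u)$ is a continuous function on $\fT_\eta$.
We extend this notation to rational multiples of vertical divisors, which we call vertical $\Q$-divisors.

Let $\fZ$ be a flat formal scheme and $\ff\colon\fZ\to\fX'$ a morphism.
Let $\cF_{i,m}$ be the line bundle $L_i^m$ on the Cartier divisor $\ff^{-1}D_i$, regarded as a perfect complex on $\fZ$.
Write $\Delta^d$ for the $d$-th finite difference in $m$ at $m=0$.
If $\cG$ is a coherent sheaf on $\fZ\otimes\tilde k$ with proper support of dimension at most $d+1$, and $[\cG]$ is its $(d+1)$-cycle, then
\begin{equation}\label{eq:chi}
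\Delta^d\chi(\cG\otimes^{\mathbf L}\cF_{i,m})=(L_i^d\cdot D_i\cdot\ff_*[\cG]).
\end{equation}
Indeed, both sides are additive, so we may take $\cG=\cO_W$ with $W$ integral.
If $W\not\subset\ff^{-1}D_i$, the Euler characteristic is $\chi(W\cap\ff^{-1}D_i,L_i^m)$.
Otherwise it is $\chi(W,L_i^m)-\chi(W,L_i^m(-D_i))$.
In both cases it is a polynomial in $m$ of degree less than $\dim W$, and \eqref{eq:chi} follows from the definition of intersection numbers and the projection formula.

\begin{prop}\label{prop:variation}
Let $\fT$ be a flat formal scheme, $p\colon\fZ\to\fT$ a proper flat morphism with fibers of dimension at most $d$, and $\ff\colon\fZ\to\fX'$ a morphism.
There is a vertical $\Q$-divisor $E$ on $\fT$ such that
\begin{enumerate}
\item $\varphi_E(t)=\vol(Z_t)$ for every rigid point $t\in\fT_\eta$, where $Z_t$ is the fiber over $t$;
\item $(E\cdot B)=\langle dd^ch^d,\ff_*[\fZ\times_\fT B]\rangle$ for every proper integral curve $B\subset\fT_s$.
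\end{enumerate}
\end{prop}
\begin{proof}
Over an affine open subset $\Spf R\subset\fT$, the sheaf $\cF_{i,m}$ lives on a proper $R$-scheme killed by $\varpi$.
Since $p$ is flat, it has Tor-dimension at most one over $R$.
So $Rp_*\cF_{i,m}$ is a perfect complex, which is acyclic after inverting $\varpi$.
In particular it has rank zero.
Its determinant is canonically trivial after inverting $\varpi$.
This defines a vertical Cartier divisor $E_{i,m}$ with $\cO(E_{i,m})=\det Rp_*\cF_{i,m}$ (see \cite[Chapter II]{KM}).
The complex and its determinant commute with derived base change, because $p$ is flat.
We put $E=\sum_ia_i\Delta^dE_{i,m}$.

A rigid point $t$ extends to a morphism $\Spf K^\circ\to\fT$.
Let $\ff_t\colon\fZ_t\to\fX'$ be the resulting model of $Z_t$.
The order of the pullback of $E_{i,m}$ is the alternating sum of the $K^\circ$-lengths of the cohomology of $L_i^m$ on $\ff_t^{-1}D_i$.
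Hence
\[\varphi_{E_{i,m}}(t)=\frac1{[K:k]}\,\chi(\ff_t^{-1}D_i,L_i^m),\]
with $\chi$ computed over $\tilde k$.
Applying $\Delta^d$ gives (1).

By Riemann-Roch on $B$, the degree of the determinant of a perfect complex of rank zero is its Euler characteristic.
So $(E_{i,m}\cdot B)=\chi(\cO_{\fZ\times_\fT B}\otimes^{\mathbf L}\cF_{i,m})$, and (2) follows from \eqref{eq:chi}.
\end{proof}

\begin{cor}\label{cor:continuous}
Let $Z\to T$ be a proper flat morphism of analytic spaces with fibers of dimension at most $d$, and let $Z\to X$ be a morphism.
The function $t\mapsto\vol(Z_t)$ on rigid points extends uniquely to a continuous function $\vol$ on $T$, and $\{\vol\le A\}$ is a closed analytic domain.
\end{cor}
\begin{proof}
Uniqueness holds by density, so we may assume that $T$ is affinoid.
By (F1) and (F2), the family has a model to which Proposition \ref{prop:variation} applies.
\end{proof}

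\begin{lem}[minimum principle]\label{lem:minimum}
Let $\fT$ be a flat formal scheme with irreducible generic fiber, such that the irreducible components of $\fT_s$ are proper.
Let $E$ be a vertical $\Q$-divisor with $(E\cdot B)\le0$ for all proper integral curves $B\subset\fT_s$.
If $\varphi_E$ attains its minimum, then it is constant.
\end{lem}
\begin{proof}
After normalization, we may assume that $\fT$ is normal and connected.
For a component $V$ of $\fT_s$, let $c_V\in\Q$ be the quotient of the orders of $E$ and of $\varpi$ along $V$.
It is the value of $\varphi_E$ at the divisorial point attached to $V$.
By normality, $E-b\fT_s$ is effective on an open subset $\fU$ if $b\le c_V$ for all $V$ meeting $\fU$.
So the minimum of $\varphi_E$ on the generic fiber of an affine open subset is one of the $c_V$.

Therefore the minimum $b$ of $\varphi_E$ equals some $c_V$.
A positive multiple $E'$ of $E-b\fT_s$ is an effective Cartier divisor whose support is not all of $\fT_s$.
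If $E'\ne0$, then by connectedness some component of $\fT_s$ meets the support without lying in it.
This component contains a proper integral curve $B$ with the same property.
Then $(E'\cdot B)>0$.
As $(\fT_s\cdot B)=0$, this contradicts the hypothesis.
\end{proof}

\section{Existence of Gauduchon structures}\label{sec:Gauduchon}

In codimension one, the equation $dd^ch^d=0$ can always be solved.
It becomes the equation for the stationary measure of a finite Markov chain.

\begin{thm}\label{thm:Gauduchon}
Let $X$ be normal and proper of pure dimension $r$, and let $d\in\{0,r-1,r\}$.
Then $X$ has a $d$-pluriclosed Hermitian structure.
\end{thm}
\begin{proof}
For $d=r$ there is no condition, and for $d=0$ Lemma \ref{lem:partition} gives a solution.
Let $d=r-1$.
By Lemma \ref{lem:Chow} and normalization, there is a normal model $\fX$ whose special fiber has projective components.
Let $S$ be the set of points of $\fX_s$ whose closure has dimension at least $r-1$.
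The local rings of $\fX$ at these points have dimension at most two.
By normality and excellence, all but finitely many of them are regular.
Each of the others is resolved by blowing up an ideal primary to the maximal ideal \cite{Lipman}.
We extend this ideal to one which is trivial outside the closure of the point.
Blowing up these ideals gives a model $\fX_1\to\fX$ which is regular at all points above $S$.

Let $(W_i)_{i\in I}$ be the irreducible components of $\fX_{1,s}$.
Let $\fX'\to\fX_1$ be the blowup of the product of their ideals, and let $D_i$ be the inverse image of $W_i$.
This blowup is an isomorphism above $S$.
Let $V_i$ be a component of $\fX_s$ containing the image of $W_i$, with an ample line bundle $L_i$.
Any positive weights $a_i$ now define a Hermitian structure.

Let $I_0$ be the set of $j$ such that $W_j$ has a point above $S$.
For $j\in I_0$, let $W'_j\subset\fX'_s$ be the strict transform of $W_j$, and let $m_j$ be its multiplicity.
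The bundle $L_i$ comes from $V_i$.
So for a component $W$ of $\fX'_s$, the number $(L_i^{r-1}\cdot D_i\cdot W)$ vanishes unless $D_i\cap W$ has a point above $S$.
In that case $i\in I_0$, and $W=W'_j$ for some $j\in I_0$.
Put
\[q_{ij}=m_j\,(L_i^{r-1}\cdot D_i\cdot W'_j),\qquad i,j\in I_0.\]

For $i\ne j$, the intersection $D_i\cap W'_j$ is an effective Cartier divisor on $W'_j$.
So $q_{ij}\ge0$, and $q_{ij}>0$ exactly when $W_i\cap W_j$ has a point above $S$.
This condition is symmetric in $i$ and $j$.
Next, apply \eqref{eq:chi} to $\fZ=\fX'$ and $\cG=\cO_{\fX'}/\varpi$.
The complex $\cG\otimes^{\mathbf L}\cF_{i,m}$ is the cone of an endomorphism of $\cF_{i,m}$, so its Euler characteristic is zero.
Hence $\sum_jq_{ij}=0$.

For small $\epsilon>0$, the matrix $1+\epsilon(q_{ij})$ is therefore stochastic, and block diagonal with irreducible blocks.
By the Perron-Frobenius theorem, there are positive numbers $a_i$ with $\sum_ia_iq_{ij}=0$ for all $j$.
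They can be chosen rational.
With any positive weights for $i\notin I_0$, we obtain $dd^ch^{r-1}=0$.
\end{proof}

\section{The moduli space of analytic subspaces}\label{sec:Hilb}

Let $\Hilb(X)$ be the functor which sends $T$ to the set of closed subspaces of $X\times T$ that are proper and flat over $T$.
In this section, we construct its formal models.

Fix a model $\fX$ of $X$.
A proper subspace $Z\subset X_K$ has a schematic closure $\fZ\subset\fX\otimes K^\circ$.
We call $\fZ_s$ the \emph{reduction} of $Z$.

\begin{prop}\label{prop:Hilb}
The functor $\Hilb(X)$ is a separated paracompact $k$-analytic space, with the following properties.
\begin{enumerate}
\item It has a formal model $\fH$ over which the universal family extends to a closed formal subscheme of $\fX\times\fH$, proper and flat over $\fH$.
\item If $X$ is proper, the irreducible components of $\fH_s$ are proper, and $\Hilb(X)$ has no boundary.
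\item A set of rigid points of $\Hilb(X)$ is relatively compact if and only if their reductions lie in a quasi-compact subset of $\Hilb(\fX_s)$.
\end{enumerate}
\end{prop}
\begin{proof}
By \cite[Corollary 6.2]{Artin}, the Hilbert functor of $\fX\otimes\kc/\varpi^m$ is a separated algebraic space locally of finite type over $\kc/\varpi^m$.
These spaces form a formal algebraic space $\fH_0$ with special fiber $\Hilb(\fX_s)$.

Let $P$ be a Nagata compactification of $\fX_s$.
We claim that every irreducible component $V$ of $\Hilb(P)$ is proper.
Choose a dense affine open subscheme $U\subset V$.
By flattening \cite[\S5.2]{RG}, there is an integral projective compactification $\overline U$ over which the closure of the universal family is flat.
The resulting morphism $\overline U\to\Hilb(P)$ is proper, so its image is $V$.
This proves the claim.
As $\Hilb(\fX_s)$ is open in $\Hilb(P)$, its components are quasi-compact.
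They are proper if $X$ is proper.

Let $\fH\to\fH_0$ be given by Lemma \ref{lem:Chow}.
The components of $\fH_s$ are quasi-compact, and each meets finitely many others.
Cover each component $V$ by finitely many affine open subsets of $\fH$ which avoid the components disjoint from $V$.
This covering of $\fH$ is locally finite.
So $\fH_\eta$ is a separated paracompact analytic space.
A subset of it is relatively compact if and only if it lies over a quasi-compact subset of $\fH_s$, or equivalently of $\Hilb(\fX_s)$.

It remains to identify $\fH_\eta$ with $\Hilb(X)$, since (2) then follows from (F2).
It suffices to compare their values on an affinoid space $T$.
By (F1) and (F2), a family over $T$ extends to a proper flat family over some model $\fT$.
This gives a morphism $\fT\to\fH_0$, which lifts uniquely to $\fH$ after a further admissible blowup.
Conversely, every morphism $T\to\fH_\eta$ comes from a model $\fT\to\fH$.
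A closed formal subscheme of $\fX\times\fT$ which is flat over $\fT$ is determined by its generic fiber.
So the two constructions are inverse to each other.
\end{proof}

\begin{defin}
Let $\cH_d^\circ(X)\subset\Hilb(X)$ be the locus of geometrically reduced subspaces of pure dimension $d$.
It is Zariski open by (F5).
Its closure $\cH_d(X)$ is a union of irreducible components of $\Hilb(X)$, which we endow with the reduced structure.
We denote by $\cH_d(X,A)$ the closed analytic domain $\{\vol\le A\}$ in $\cH_d(X)$.
\end{defin}

\section{The moduli stack of stable maps of bounded area}\label{sec:maps}

In this section, we treat stable maps, whose volume we call their \emph{area}.

By \cite[Theorems 8.9 and 8.11]{Yu}, the analytic stack $\Mgn(X)$ is the generic fiber of the formal stack $\Mgn(\fX)$, and every family of analytic stable maps has a formal stable model locally for the quasi-étale topology.
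By Corollary \ref{cor:continuous}, the condition $\vol\le A$ defines an analytic substack $\Mgn(X,A)$.
We use the terminology of \cite[\S6]{Yu}.
A stack is \emph{compact} if it has a quasi-smooth covering by a compact space.
It is \emph{proper} if its diagonal is proper and it has two finite affinoid quasi-smooth coverings $\{U_j\}$, $\{U'_j\}$ with $U_j\subset\operatorname{Int}(U'_j/k)$.

\begin{prop}\label{prop:maps_compact}
The stack $\Mgn(X,A)$ is compact.
\end{prop}
\begin{proof}
We first argue as in \cite[Proposition 9.1]{Yu}.
Let $c$ be as in Lemma \ref{lem:degree}.
Consider a stable map $C\to\fX_s$ over an algebraically closed field with $\deg C\le A/c$.
It has at most $A/c$ non-contracted components.
The dualizing sheaf twisted by the marked points has total degree $2g-2+n$.
Its degree is at least $1$ on each contracted component and at least $-2$ on the others.
So the numbers of components and of nodes are bounded.
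Normalizing all nodes gives a bounded number of stable maps into the quasi-projective schemes $V_i$, with bounded genus, degree and number of marked points.
These form stacks of finite type \cite{AO}.
By gluing, all our maps $C\to\fX_s$ lie in a quasi-compact open substack $\fU\subset\Mgn(\fX)$.

Choose a smooth surjection $\fT\to\fU$ with $\fT$ affine, and let $T_A\subset\fT_\eta$ be the compact domain $\{\vol\le A\}$.
A family of area at most $A$ has, quasi-étale locally, a formal stable model over a flat formal scheme $\fS$.
Every closed point of $\fS_s$ is the reduction of a rigid point, so it maps into $\fU$ by Lemma \ref{lem:degree}.
Thus $\fS$ maps into $\fU$, and lifts to $\fT$ étale locally.
On generic fibers the lifts land in $T_A$.
So $T_A\to\Mgn(X,A)$ is a quasi-smooth covering.
\end{proof}

Assume for the rest of this section that $X$ is proper.
Let $U_N$ be the functor of stable maps $(C\to T,(s_i),f)$ equipped with a closed immersion $\iota\colon C\to\bP^N_T$ such that $H^1(C_t,\iota^*\cO(1))=0$ for all $t$.
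By means of $(f,\iota)$, it is the subfunctor of the $n$-fold fiber power of the universal family over $\Hilb(X\times\bP^N)$ cut out by the usual open conditions.
By Proposition \ref{prop:Hilb}(2), $U=\coprod_NU_N$ is an analytic space without boundary.

Call an affinoid chart $T\to\Mgn(X)$ \emph{algebraic} if its curve is the analytification of a projective scheme over $\cO(T)$.
Such charts cover the stack, because a formal nodal curve is projective étale locally on its base.
For an algebraic chart, $U\times_{\Mgn(X)}T$ is the analytification of the scheme of embeddings $\iota$ as above (see \cite[\S4.1]{Conrad2}).
This scheme surjects onto $\Spec\cO(T)$.
It is smooth over $\Spec\cO(T)$, because the Euler sequence gives $H^1(C_t,\iota^*T_{\bP^N})=0$.
So $U\times_{\Mgn(X)}T\to T$ is smooth and surjective.
Smooth morphisms are open, and have sections étale locally on their images \cite[\S6.2]{Ducros}.

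\begin{prop}\label{prop:maps_proper}
Let $X$ be proper.
A closed substack $M\subset\Mgn(X)$ on which the area is bounded is proper.
\end{prop}
\begin{proof}
The stack $\Mgn(\fX_s)$ is separated by \cite[Remark 7.16]{Yu}, so the diagonal of $M$ is proper by (F2).
We now follow the covering argument of \cite[Theorem 6.8]{Yu}.
By Proposition \ref{prop:maps_compact}, finitely many algebraic charts $T_a$ cover $M$.
The space $U_M=U\times_{\Mgn(X)}M$ has no boundary.
For $t\in T_a$, choose a point of $U_M\times_MT_a$ above $t$.
Its image in $U_M$ has affinoid neighborhoods $U_t$ and $U'_t$ with $U_t\subset\operatorname{Int}(U'_t/k)$.
The image of $\operatorname{Int}(U_t/k)\times_MT_a$ is an open neighborhood of $t$, over which sections exist étale locally.
Finitely many of these neighborhoods cover all the $T_a$.
The corresponding $U_t$ and $U'_t$ are the required coverings.
\end{proof}

\section{Boundedness of reductions}\label{sec:bounded}

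In this section, we prove the main ingredient of Theorem \ref{thm:main}.
We do not assume that $X$ is proper.

\begin{thm}\label{thm:bounded}
Let $\Sigma$ be a set of rigid points of $\cH_d^\circ(X)$.
If the degrees $\deg\fZ_s$ of their reductions are bounded, then $\Sigma$ is relatively compact in $\Hilb(X)$.
\end{thm}

The space $\Hilb(X)$ is locally compact and paracompact.
So a subset is relatively compact as soon as each sequence in it has a relatively compact subsequence.
We select subsequences with a non-principal ultrafilter on the set of indices $\nu\in\mathbb N$, and ``almost all $\nu$'' refers to this ultrafilter.

Let $\kappa$ be an algebraic closure of $\tilde k$, and let $\kappa^*$ be its ultrapower, an algebraically closed field.
Let $P$ be the base change to $\kappa$ of a compactification of $\fX_s$.
A coherent sheaf on $\fX_s\otimes\kappa$ with proper support is regarded as a sheaf on $P$.
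Let $\cS$ be the abelian category of sequences $(\cG_\nu)$ of coherent sheaves on $P$, in which two sequences of morphisms are identified if they agree for almost all $\nu$.

A coherent sheaf $\cG$ on $P_{\kappa^*}$ comes from a sheaf $\cG_R$ on $P_R$, for a finitely generated $\kappa$-subalgebra $R\subset\kappa^*$.
The inclusion of $R$ is given by a sequence of closed points $t_\nu\in\Spec R$.
Any non-empty open subset of $\Spec R$ contains almost all of them.
The fibers of $\cG_R$ over the $t_\nu$ form an object $\Phi(\cG)$ of $\cS$.
This defines a functor $\Phi\colon\Coh(P_{\kappa^*})\to\cS$, compatible with tensor products.
We call an object of $\cS$ \emph{bounded} if it lies in the essential image of $\Phi$.
A sequence of closed points of a $\kappa$-scheme of finite type defines a $\kappa^*$-point.
So any sequence of members of a family over such a scheme is bounded.

\begin{lem}\label{lem:ultra}
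\begin{enumerate}
\item The functor $\Phi$ is exact and fully faithful. Bounded objects are stable under kernels, cokernels and extensions. An increasing chain of bounded subobjects of a bounded object is stationary.
\item Let $G_\nu\subset P$ be closed subschemes. Then $(\cO_{G_\nu})$ is bounded if and only if almost all $G_\nu$ lie in a quasi-compact subset of $\Hilb(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
Exactness follows from generic flatness.
Let $\cG_R$ and $\cG'_R$ be coherent on $P_R$.
Since $P$ is proper, after shrinking $\Spec R$ the modules $\Ext^j(\cG_R,\cG'_R)$ for $j=0,1$ are finite free and commute with base change.
Hence $\Ext^j(\cG,\cG')$ is the ultraproduct of the spaces $\Ext^j(\cG_\nu,\cG'_\nu)$.
This gives full faithfulness and stability under extensions.
The rest of (1) follows, as $P_{\kappa^*}$ is noetherian.

If $(\cO_{G_\nu})$ is bounded, then by (1) the surjections $\cO_P\to\cO_{G_\nu}$ come from a closed subscheme of $P_{\kappa^*}$.
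It spreads out to a flat family over some $\Spec R$, whose image in $\Hilb(P)$ contains almost all $G_\nu$.
The converse holds because a quasi-compact subset of $\Hilb(P)$ lies in the image of a scheme of finite type.
\end{proof}

\begin{defin}
An object $B$ of $\cS$ is \emph{bounded above} if it has a bounded subobject $B^\flat$ such that $\Hom(\cG,B/B^\flat)=0$ for every bounded object $\cG$.
\end{defin}

Bounded objects are bounded above, and this property is stable under finite direct sums.
The next lemma is where reducedness enters.

\begin{lem}\label{lem:algebras}
Let $V\subset P$ be a locally closed subscheme with an ample line bundle $L$.
Let $W_\nu\to V$ be finite morphisms from integral proper $\kappa$-schemes of dimension $d$, with $(L^d\cdot W_\nu)\le C$ for all $\nu$.
Let $B_\nu$ be the direct image of $\cO_{W_\nu}$ on $P$.
Then $B=(B_\nu)$ is bounded above.
\end{lem}
\begin{proof}
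Let $\cG\to B$ be a morphism with $\cG$ bounded, and let $B'_\nu\subset B_\nu$ be the subalgebra generated by the image of $\cG_\nu$.
We claim that $B'$ is bounded.

Write $\cG$ as the sequence of fibers of $\cG_R$ over points $t_\nu$.
The relative spectrum $W'_\nu$ of $B'_\nu$ is integral and proper.
It is a closed subscheme of $\Spec\Sym(\cG_\nu|_V)$, which is the complement of the hyperplane at infinity in the fiber over $t_\nu$ of
\[Q=\bP(\cG_R|_{V_R}\oplus\cO_{V_R}).\]
Choose $m$ such that $\cO_Q(1)\otimes L^m$ is ample on $Q$.
The bundle $\cO_Q(1)$ is trivial on $W'_\nu$, and $W_\nu\to W'_\nu$ is finite and surjective.
So the degree of $W'_\nu$ is at most $m^dC$.
By (F4), the $W'_\nu$ lie in a quasi-compact subset of the Hilbert scheme of $Q$ over $R$.
Hence they come from a proper closed subscheme $W'\subset Q_{\kappa^*}$.
It avoids the hyperplane at infinity and is integral, because these conditions are constructible.
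So $W'$ is finite over $P_{\kappa^*}$, and $B'=\Phi(\cO_{W'})$ as an algebra.
This proves the claim.

The subalgebras $B'$ obtained in this way form a directed set, as we see by taking direct sums of the objects $\cG$.
By Lemma \ref{lem:ultra}, an inclusion $B'\subset B''$ comes from a finite dominant morphism $W''\to W'$.
The integers $(L^d\cdot W')$ are positive and at most $C$.
Choose $W'$ for which this integer is largest.
Then each $W''\to W'$ is birational, so $\cO_{W''}$ lies in the normalization of $\cO_{W'}$.
The normalization is coherent.
Therefore our directed set has a largest element $B^\flat$, and every morphism from a bounded object to $B$ factors through $B^\flat$.

Finally, let $\cG\to B/B^\flat$ be a morphism with $\cG$ bounded.
The fiber product $\cG\times_{B/B^\flat}B$ is an extension of $\cG$ by $B^\flat$, so it is bounded.
Its image in $B$ thus lies in $B^\flat$, which means that the morphism is zero.
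\end{proof}

For a finite extension $K$ of $k$, we choose an embedding $\tilde K\subset\kappa$.
For a sheaf $\cE$ over $K^\circ$, we write $\overline\cE=\cE\otimes_{K^\circ}\kappa$.

\begin{prop}\label{prop:criterion}
Let $Z_\nu\subset X_{K_\nu}$ be proper subspaces with closures $\fZ_\nu$.
Assume that $\cO_{\fZ_\nu}$ embeds in a $K_\nu^\circ$-flat coherent sheaf $\cE_\nu$ on $\fX\otimes K_\nu^\circ$ with proper support, and that $(\overline\cE_\nu)$ embeds in an object $B$ which is bounded above.
Then almost all $Z_\nu$ lie in a compact subset of $\Hilb(X)$.
\end{prop}
\begin{proof}
\emph{Step 1 (opposite filtrations).}
We fix $\nu$ and omit it from the notation.
Let $\pi$ be a uniformizer of $K$, and put $N^j=\cO_\fZ\cap\pi^j\cE$ for $j\ge-1$.
Thus $N^{-1}=N^0=\cO_\fZ$.
For $j\ge0$, let $G^j$ be the image of $N^j$ in $\cO_\fZ/\pi$.
For $j\ge-1$, let $F^j$ be the image of $\pi^{-j}N^j$ in $\cE/\pi$.
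The $G^j$ decrease from $G^0=\cO_{\fZ_s}$, and they vanish for large $j$ by the Artin-Rees lemma.
The $F^j$ increase from $F^{-1}=0$.
We have $G^j=N^j/\pi N^{j-1}$, and division by $\pi^j$ identifies $N^j/N^{j+1}$ with $F^j$.
Therefore
\[G^j/G^{j+1}\simeq N^j/(N^{j+1}+\pi N^{j-1})\simeq F^j/F^{j-1}.\]

We extend scalars to $\kappa$, take the inverse images of the $G^j$ in $\cO_P$, and discard the indices for which the graded piece is zero.
After renumbering, we obtain for each $\nu$ two chains
\begin{gather*}
\cO_P=I_{0,\nu}\supsetneq I_{1,\nu}\supsetneq\dots\supsetneq I_{l_\nu,\nu},\\
0=F_{0,\nu}\subsetneq F_{1,\nu}\subsetneq\dots\subsetneq F_{l_\nu,\nu}\subset B_\nu,
\end{gather*}
with $I_{j,\nu}/I_{j+1,\nu}\simeq F_{j+1,\nu}/F_{j,\nu}$.
The last ideal $I_{l_\nu,\nu}$ defines $\fZ_{\nu,s}\otimes\kappa$.
We continue both chains constantly for $j>l_\nu$.
For every $j\ge0$, we thus have objects $I_j$ and $F_j$ of $\cS$, and a morphism
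\[\psi_j\colon I_j\longrightarrow B/F_j\]
with kernel $I_{j+1}$ and image $F_{j+1}/F_j$.

\smallskip
\emph{Step 2 (each term is bounded).}
We show by induction that $I_j$ and $F_j$ are bounded and that $F_j\subset B^\flat$.
This is clear for $j=0$.
Assume it for $j$.
As $I_j$ is bounded, the composition of $\psi_j$ with $B/F_j\to B/B^\flat$ vanishes.
So $F_{j+1}\subset B^\flat$, and $\psi_j$ is a morphism between the bounded objects $I_j$ and $B^\flat/F_j$.
By Lemma \ref{lem:ultra}(1), its kernel $I_{j+1}$ and its image are bounded.
Then $F_{j+1}$ is bounded, being an extension of this image by $F_j$.

\smallskip
\emph{Step 3 (the number of terms is bounded).}
The $F_j$ form an increasing chain of bounded subobjects of $B^\flat$.
So $F_j=F_{j+1}$ for some $j$.
This means that $l_\nu\le j$ for almost all $\nu$.
Hence the structure sheaves of the schemes $\fZ_{\nu,s}\otimes\kappa$ form the bounded object $\cO_P/I_j$.
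We conclude by Lemma \ref{lem:ultra}(2) and Proposition \ref{prop:Hilb}(3), noting that $\Hilb(\fX_s)\otimes\kappa$ is open in the locally noetherian space $\Hilb(P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $Z_\nu\subset X_{K_\nu}$ be a sequence in $\Sigma$, with $\deg\fZ_{\nu,s}\le C$.
After enlarging $K_\nu$, we have by (F3) a finite morphism of models $\fZ'_\nu\to\fZ_\nu$ such that $\fZ'_{\nu,s}\otimes\kappa$ is reduced.
Let $\cE_\nu\supset\cO_{\fZ_\nu}$ be the direct image of $\cO_{\fZ'_\nu}$.

The irreducible components $W_{1,\nu},W_{2,\nu},\dots$ of $\fZ'_{\nu,s}\otimes\kappa$ are proper of dimension $d$ and finite over $P$.
Their degrees are positive integers whose sum is at most $C$.
So their number is the same for almost all $\nu$.
For each $j$, there is an index $i\in I$ such that almost all $W_{j,\nu}$ map into $V_i$ and satisfy $(L_i^d\cdot W_{j,\nu})\le C$.
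By Lemma \ref{lem:algebras}, the object $B=\bigoplus_j(\cO_{W_{j,\nu}})$ is bounded above.
By reducedness, $(\overline\cE_\nu)$ embeds in $B$.
Proposition \ref{prop:criterion} now gives a relatively compact subsequence.
\end{proof}

The same criterion controls images, even those of non-reduced subspaces.

\begin{prop}\label{prop:images}
Let $u\colon Y\to X$ be a morphism of proper spaces, and let $\Sigma$ be a relatively compact set of rigid points of $\Hilb(Y)$.
The schematic images of the members of $\Sigma$ form a relatively compact subset of $\Hilb(X)$.
\end{prop}
\begin{proof}
Choose a model $\mathfrak u\colon\fY\to\fX$.
Take a sequence in $\Sigma$, with closures $\mathfrak W_\nu\subset\fY\otimes K_\nu^\circ$ and schematic images $Z_\nu$.
The sheaf $\cE_\nu=\mathfrak u_*\cO_{\mathfrak W_\nu}$ is coherent and $K_\nu^\circ$-flat, and it contains $\cO_{\fZ_\nu}$.
By left exactness, $\overline\cE_\nu$ embeds in the direct image $B_\nu$ of the structure sheaf of $\mathfrak W_{\nu,s}\otimes\kappa$.
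These structure sheaves form a bounded sequence on $\fY_s\otimes\kappa$, by Proposition \ref{prop:Hilb}(3).
Proper direct images commute with base change over a dense open subset of an integral base.
So $(B_\nu)$ is bounded, and Proposition \ref{prop:criterion} applies.
\end{proof}

\section{Gromov compactness in all dimensions}\label{sec:main}

In this section, we prove the compactness and properness theorems stated in the introduction.

\begin{thm}\label{thm:compact}
Let $X$ be a compact separated $k$-analytic space with a Hermitian structure.
Then $\cH_d(X,A)$ and $\Mgn(X,A)$ are compact.
If $X$ is proper, a closed subspace of $\cH_d(X)$ or a closed substack of $\Mgn(X)$ is proper if and only if the volume is bounded on it.
\end{thm}
\begin{proof}
By Lemma \ref{lem:degree} and Theorem \ref{thm:bounded}, the rigid points of $\cH_d^\circ(X)$ of volume less than $A+1$ form a relatively compact set.
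By the continuity of the volume, its closure contains the closed set $\cH_d(X,A)$.
So the latter is compact.
If $X$ is proper, a closed subspace of $\Hilb(X)$ is separated and has no boundary, so it is proper if and only if it is compact.
For stable maps we apply Propositions \ref{prop:maps_compact} and \ref{prop:maps_proper}.
Conversely, the volume is bounded on every compact space or stack, by continuity.
\end{proof}

\begin{thm}\label{thm:proper}
Let $X$ be proper, with a Hermitian structure $h$.
\begin{enumerate}
\item If $dd^ch^d\le0$, the volume is locally constant on $\cH_d(X)$, and $\cH_d(X,A)$ is proper.
\item If $dd^ch\le0$, the area is locally constant on $\Mgn(X)$, and $\Mgn(X,A)$ is proper.
\end{enumerate}
In each case, all connected components of the moduli space are proper.
\end{thm}
\begin{proof}
By Theorem \ref{thm:compact}, it suffices to prove the local constancy.

(1) Let $T$ be an irreducible component of $\cH_d(X)$.
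Let $\fT$ be its closure in the model of $\Hilb(X)$ which Proposition \ref{prop:Hilb} attaches to $\fX'$.
By Proposition \ref{prop:variation}, the volume on $T$ equals $\varphi_E$ for a vertical $\Q$-divisor $E$ of non-positive degree on every curve.
By Theorem \ref{thm:compact}, it attains its minimum.
So it is constant by Lemma \ref{lem:minimum}.
The irreducible components form a locally finite closed covering, and (1) follows.

(2) Let $T$ be an irreducible component of $\cH_1(X\times\bP^N)$, with universal curve $C$.
Let $\alpha(t)$ be the area of the projection $C_t\to X$.
The degree $\delta$ of $\cO(1)$ on $C_t$ does not depend on $t$.
We equip $X\times\bP^N$ with the Hermitian structure
\[(a_i,\ V_i\times\bP^N,\ L_i\boxtimes\cO(1),\ D_i\times\bP^N)_{i\in I}.\]
Since $D_i\le\fX'_s$, the volume of $C_t$ for this structure is at most $\alpha(t)+\delta\sum_ia_i$.
By Theorem \ref{thm:compact}, the function $\alpha$ has compact sublevel sets, so it attains its minimum.
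We apply Proposition \ref{prop:variation} to the projection to $\fX'$, and conclude as in (1) that $\alpha$ is constant.
Thus the area is locally constant on the space $U$ of Section \ref{sec:maps}.
As $U\to\Mgn(X)$ is open and surjective on algebraic charts, (2) follows.
\end{proof}

Together with Theorem \ref{thm:Gauduchon}, this proves the first part of Theorem \ref{thm:range}.

\begin{thm}\label{thm:Fujiki}
Let $X$ be a proper $k$-analytic space.
\begin{enumerate}
\item If $X$ is Kähler, every connected component of $\Hilb(X)$ is proper.
\item If $X$ is of class $\cC$, every irreducible component of $\Hilb(X)$ is proper.
\item If $X$ is of class $\cC$, every irreducible component of $\Mgn(X)$ is proper.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $\fX$ be a model with polarized components $(V_i,L_i)$ as in the definition of a Kähler space.
Passing to a common power, we may assume that the $L_i$ are very ample.
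We extend scalars to $\kappa$ and put $P=\fX_s\otimes\kappa$.

Every coherent sheaf $\cG$ on $P$ has a finite filtration whose graded pieces $\cG_a$ are modules on some $V_{i(a)}$.
Put
\[\chi_\cG(m)=\sum_a\chi(\cG_a\otimes L_{i(a)}^m).\]
Euler characteristics on a projective scheme are unchanged by a numerically trivial twist \cite[Chapter II, \S2]{Kleiman}.
So a sheaf on $V_i\cap V_j$ has the same Hilbert polynomial for $L_i$ and for $L_j$.
By the Schreier refinement theorem, $\chi_\cG$ is therefore independent of the choices, and it is additive in $\cG$.

Consider a flat family $(\cG_b)$ over a smooth connected curve $B$.
Filter it with graded pieces $\cG_a$ on $V_{i(a)}\times B$.
Then $\chi_{\cG_b}(m)$ is the sum of the Euler characteristics of the derived fibers at $b$ of the sheaves $\cG_a\otimes L_{i(a)}^m$.
These are the ranks of perfect complexes on $B$, so they do not depend on $b$.
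It follows that the polynomial $\chi_{\cO_G}$ is locally constant for $G\in\Hilb(\fX_s)$.
So the reductions of the rigid points of a connected component of $\Hilb(X)$ all have the same polynomial.
By Proposition \ref{prop:Hilb} and Lemma \ref{lem:ultra}(2), it remains to show that $(\cO_{G_\nu})$ is bounded whenever the subschemes $G_\nu\subset P$ have the same polynomial.

For large $e$, the sheaf $\cO_P$ has a finite filtration whose $a$-th graded piece is a quotient of $L_{i(a)}^{-e}$.
The induced filtration of $\cO_{G_\nu}$ has graded pieces $\cO_{G_{a,\nu}}\otimes L_{i(a)}^{-e}$, for closed subschemes $G_{a,\nu}\subset V_{i(a)}$.
The sum over $a$ of the Hilbert polynomials of the $G_{a,\nu}$ does not depend on $\nu$.
The Hilbert polynomials of the closed subschemes of a projective space are well-ordered by eventual domination \cite{Sit}.
So every infinite sequence of tuples of such polynomials has a subsequence which is non-decreasing in each entry.
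If the sum of the entries is fixed, that subsequence is constant.
Hence the $G_{a,\nu}$ have only finitely many Hilbert polynomials.
The graded pieces are therefore bounded, and so is $(\cO_{G_\nu})$ by Lemma \ref{lem:ultra}(1).

\smallskip
(2) Let $u\colon Y\to X$ be surjective, with $Y$ proper and Kähler.
Let $Y_N\subset Y\times X$ be the $N$-th infinitesimal neighborhood of the graph of $u$.
It is finite over $Y$, so it is Kähler by Lemma \ref{lem:Kahler}.
Let $v\colon Y_N\to X$ be the second projection.
Let $T$ be an irreducible component of $\Hilb(X)$, let $Z\subset X\times T$ be the universal family, and let $W\subset Y_N\times T$ be its inverse image.

Fix a non-empty affinoid domain $T_0\subset T$.
We claim that $\theta\colon\cO_Z\to v_*\cO_W$ is injective over $T_0$ for large $N$.
Cover $Z\times_TT_0$ by finitely many affinoid domains, and let $s$ be a section of $\ker\theta$ on one of them.
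Let $R$ be the algebra of this domain over a completed algebraic closure of $k$.
For a maximal ideal $\mathfrak m$ of $R$, with image $x$ in $X$, choose a point $y\in Y$ above $x$ over the same field.
The fiber of $Y_N$ over $y$ is the $N$-th infinitesimal neighborhood of $x$.
So $\Spec R/\mathfrak m^{N+1}\to Z$ factors through $W$, and $s\in\mathfrak m^{N+1}$.
Now we use the theorem of Eisenbud and Hochster \cite{EH}.
For a finite $\mathfrak p$-coprimary module $M$ over an excellent Jacobson ring, with $\mathfrak p^eM=0$, it gives $\bigcap_{\mathfrak m}\mathfrak m^eM=0$.
Applied to a primary decomposition of $0\subset R$, it shows that $\bigcap_{\mathfrak m}\mathfrak m^{N+1}=0$ for large $N$.
This proves the claim.

The image in $T$ of the support of $\ker\theta$ is a closed analytic subset disjoint from $T_0$.
By (F5), there is a dense Zariski open subset $T^\circ\subset T$ over which $\theta$ is injective and the sheaves $\cO_W$, $R^jv_*\cO_W$ and $\operatorname{coker}\theta$ are $T$-flat.
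Then $v_*\cO_W$ commutes with restriction to the fibers over rigid points $t\in T^\circ$, and $\theta$ remains injective on these fibers.
In other words, $Z_t$ is the schematic image of $W_t$.
As $T^\circ$ is connected, the $W_t$ lie in one connected component of $\Hilb(Y_N)$, which is compact by (1).
By Proposition \ref{prop:images}, the rigid points of $T^\circ$ form a relatively compact set.
They are dense in $T$.
So $T$ is compact, hence proper.

\smallskip
(3) Normalization commutes with quasi-smooth base change, so it is defined for stacks.
An irreducible component of $\Mgn(X)$ is the image of a connected component $M$ of the normalization.
Let $U'$ be a connected component of the normal space $U\times_{\Mgn(X)}M$.
It is irreducible, so it maps into one irreducible component of $\cH_1(X\times\bP^N)$ for some $N$.
This component is compact by (2) and Lemma \ref{lem:Kahler}.
By Corollary \ref{cor:continuous}, the area is bounded on $U'$.

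Over a connected algebraic chart $T\to M$, the space $U'\times_MT$ is the analytification of an open and closed subscheme of a smooth $\cO(T)$-scheme.
So its image in $T$ is Zariski open, hence empty or dense.
Since $M$ is connected, the image of $U'$ is dense in $M$.
By continuity the area is bounded on $M$, and Proposition \ref{prop:maps_proper} completes the proof.
\end{proof}

\section{Bundles of Tate curves}\label{sec:examples}

In this section, we give plurinegative spaces outside the class $\cC$, and we complete the proof of Theorem \ref{thm:range}.

Let $\fB$ be the completion of a smooth projective $\kc$-scheme, and let $\Lambda$ be a line bundle on it.
Let $\Lambda^\times$ be the complement of the zero section in the total space of $\Lambda$ over $\fB_\eta$.
Put $X(\Lambda)=\Lambda^\times/q^\Z$, where $q=\varpi^3$.
Using local trivializations of $\Lambda$ on $\fB$, we glue copies of the standard model of the Tate curve to a proper model $\fX$ of $X(\Lambda)$.
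Its special fiber is a cycle of three $\bP^1$-bundles $D_i$ over $\fB_s$, $i\in\Z/3$.
Each $D_i$ has two disjoint sections $S_i^\pm=D_i\cap D_{i\pm1}$.
The class of $S_i^+-S_i^-$ is the pullback of $\ell=\pm c_1(\Lambda)$, with a sign independent of $i$.

For a sufficiently ample class $H$ on $\fB_s$, the class $L_i=H+S_i^++S_i^-$ is ample on $D_i$.
We obtain a Hermitian structure $h$ with $\fX'=\fX$, $V_i=D_i$ and $a_i=1$.

\begin{prop}\label{prop:Hopf}
If $\Lambda$ or its dual is nef on $\fB_s$, then $dd^ch^d\le0$ for every $d$.
This applies to the Hopf manifolds $(\mathbf A^r\setminus0)/q^\Z$, $r\ge2$, obtained from $\cO(-1)$ on $\bP^{r-1}$.
\end{prop}
\begin{proof}
The restriction of $L_i$ to $S_i^\pm$ is $H\pm\ell$, which is therefore ample.
The restriction of $L_{i\pm1}$ to $S_i^\pm$ is $H\mp\ell$.
Moreover $D_i|_{D_i}=-S_i^+-S_i^-$.
So for $W\subset D_i$ of dimension $d+1$,
\begin{align*}
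\langle dd^ch^d,W\rangle&=-\big((H+\ell)^d-(H-\ell)^d\big)\cdot(S_i^+-S_i^-)\cdot W\\
&=-2\sum_{j=0}^{d-1}\ell^2\cdot(H+\ell)^j\cdot(H-\ell)^{d-1-j}\cdot W\le0.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{prop:counter}
Let $X_3=X(\Lambda)$ for $\Lambda=\cO(1,-1)$ on $\bP^1\times\bP^1$.
For $1\le d\le r-2$, the space $\cH_d(X_3\times\bP^{r-3})$ has a non-compact irreducible component.
So does the stack $\overline{\mathcal M}_{0,0}(X_3)$.
\end{prop}
\begin{proof}
A point of $\Lambda^\times$ consists of two lines through the origin of $\mathbf A^2$ and a linear isomorphism from the first to the second.
For $t\in\mathbf G_m$, let $\gamma_t=\operatorname{diag}(1,t)$.
The map $x\mapsto(x,\gamma_tx,\gamma_t|_x)$ embeds $\bP^1$ as a curve $C_t\subset X_3$.
These curves form a flat family over the irreducible space $\mathbf G_m$.

Let $(z,w,\lambda)$ denote the point of $\Lambda^\times$ whose isomorphism sends $(z,1)$ to $\lambda\cdot(1,w)$.
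In these coordinates, $C_t$ is parametrized by $z\mapsto(z,t/z,z)$.
Take $t=\varpi^m$ and $0<j<m$.
The circle $|z|=|\varpi|^j$ reduces onto a dense subset of the fiber over $z=w=0$ of one of the bundles $D_i\to\fB_s$.
So any model of $C_t$ mapping to $\fX$ has at least $m-1$ non-contracted components in its special fiber.
By Lemma \ref{lem:degree}, the area of $C_t$ is unbounded.
The same count on product models shows that the volume of $C_t\times\bP^{d-1}\subset X_3\times\bP^{r-3}$ is unbounded.
By continuity of the volume, an irreducible component containing one of these families is not compact.
\end{proof}

\begin{rem}
By Theorem \ref{thm:Fujiki}, the threefold $X_3$ is not of class $\cC$.
It is the image of the square of the Hopf surface, under the map sending $(v,v')$ to the isomorphism of lines $v\mapsto v'$.
By Lemma \ref{lem:Kahler}(2), the Hopf surface is not of class $\cC$, and neither are the Hopf manifolds which contain it.
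Thus in every dimension $r\ge2$, Theorem \ref{thm:proper} applies to spaces which are not dominated by any proper Kähler space.
\end{rem}

\end{document}
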